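\documentclass[11pt,reqno,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}

\newcommand{\eps}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\Rsp}{\mathbb{R}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Sph}{\mathcal{S}^{d-1}}
\newcommand{\Ball}{\mathcal{B}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\dH}{\mathrm{d}_{\mathrm{H}}}
\newcommand{\hh}{\mathrm{h}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\nr}[1]{\left\Vert #1\right\Vert}
\newcommand{\abs}[1]{\left\vert #1\right\vert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\tr}{tr}

\newtheorem*{theoremA}{\sc Theorem \ref{th:main}}
\newtheorem*{theoremB}{\sc Theorem \ref{th:lower}}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
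\newtheorem{corollary}[theorem]{\sc Corollary}

\title{Sharp Bounds for Halving Polyhedra\\ and $k$-Distance Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Draw $N$ independent uniform points on the unit sphere of $\Rsp^d$ and add their opposites. M\'erigot proved that the rescaled halving polyhedron of this set is within Hausdorff distance $\eta$ of the unit ball once $N$ is of order $d\log(d)/\eta^2$, and an inequality of Gordon removes the logarithm. We find the exact asymptotics: when $d$ and $N/d$ tend to infinity, the distance is $(\Theta+o(1))\sqrt{d/N}$ with $\Theta=\int_0^1(1-q^2)^{-1/4}\dd q$. We also prove that no other choice of points or weights gains more than a constant factor: for $\eta\geq d^{-r}$, every zonotope within distance $\eta$ of the ball has at least $c_r d/\eta^2$ generators. In this range, the dependence on $\eta$ in Dvoretzky's theorem for $\ell_1^N$ is therefore optimal. Finally, we strengthen the lower bound on the complexity of approximating the $k$-distance.
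\end{abstract}

\section{Introduction}

The distance to a measure \cite{CCM} is a substitute for the distance to a point cloud that tolerates outliers. For a finite set $S\subseteq\Rsp^d$ it takes the form of the \emph{$k$-distance} $\dd_{S,k}$, whose square at $x$ is the mean squared distance from $x$ to its $k$ nearest neighbors in $S$. This function is \emph{distance-like}, meaning that it can be written as
\[
\varphi_Q^w(x)=\Big(\min_{q\in Q}\abs{x-q}^2+w_q\Big)^{1/2}
\]
for a finite set of \emph{sites} $Q$ and weights $w_q\geq0$. Its sublevel sets are thus unions of balls, and their topology can be computed. The natural sites, however, are all the centroids of $k$ points of $S$, and one would like to use far fewer.

\paragraph{Complexity of the $k$-distance}
Following \cite{Mer}, the \emph{$\eps$-complexity} $\mathcal N(\dd_{S,k},\eps)$ is the least number of sites of a distance-like function that is uniformly within $\eps$ of $\dd_{S,k}$. Far from the origin, $\dd_{S,k}$ is governed by the convex hull of the centroids, which is called the \emph{halving polyhedron} when $k=\abs{S}/2$. If this polyhedron is nearly round, many sites are needed. This leads to the question studied here: how many points does it take for a halving polyhedron to be close to a ball?

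Throughout, $p_1,\dots,p_N$ lie on the unit sphere $\Sph$ and $S=\{\pm p_i\}_{i\leq N}$. When the $p_i$ are independent and follow the uniform probability measure $\lambda$, we write $L_N^d$ for the halving polyhedron of $S$. The unit ball is $\Ball$, and $m_d=\int\abs{p\cdot u}\dd\lambda(p)$ for any unit vector $u$.

\subsection{Prior work}

\paragraph{Approximation of the $k$-distance}
Approximations with a linear number of sites are constructed in \cite{GMM,BCOS}. The main theorem of M\'erigot \cite{Mer} states that $\dH(L_N^d/m_d,\Ball)\leq\eta$ with probability at least $1-2\exp[c(d\log(1/\delta)-N\eta^2)]$, where $\delta=\min(\eta,d^{-1/2})$. He deduces that $\mathcal N(\dd_{S,N},m_d\eta)\geq2\sqrt d\,(8\eta)^{-(d-1)/2}$ with high probability when $d\geq\eta^{-2}$ and $N=d(\log d+C)/\eta^2$.

\paragraph{Approximation of the ball by zonotopes}
The polyhedron $L_N^d$ is a \emph{zonotope}, that is, a Minkowski sum of segments. Approximating $\Ball$ by a sum of $N$ segments amounts to embedding $\ell_2^d$ almost isometrically in $\ell_1^N$. Figiel, Lindenstrauss and Milman \cite{FLM} showed that $O(d\eta^{-2}\log(1/\eta))$ random segments suffice, and Gordon \cite{Gor} improved this to $O(d/\eta^2)$. His comparison inequalities bound the Hausdorff distance by $(\sqrt{\pi/2}+o(1))\sqrt{d/N}$, which is the best estimate we know of for $L_N^d$. Random sections of $\ell_p^N$ are studied further in \cite{PVZ}, and extrema of empirical $p$-th moments of random directions in \cite{PT}. Reis and Rothvoss \cite{RR} recently extended the bound $O(d/\eta^2)$ from the ball to every zonoid.

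Lower bounds for arbitrary segments are less complete. Bourgain, Lindenstrauss and Milman \cite{BLM} proved that the ball requires $c(d)\eta^{-2(d-1)/(d+2)}$ segments. This is optimal for fixed $d$ \cite{Mat,Sie}, but it does not give the joint dependence on $d$ and $\eta$. For the worst zonoid and $d\gtrsim\log(1/\eta)$, Li, Wang and Woodruff \cite{LWW} obtained $\eta^{-2}$ and Li \cite{Li} obtained $d/\eta^2$, both up to logarithmic factors. These two bounds count the bits needed to describe a large family of bodies, so they do not apply to the ball. The bound $\Omega(d/\eta^2)$ is also known for certain graphical zonotopes when $\eta>d^{-1/2}$ and only the original generators may be used \cite{AKW}.

\paragraph{Spherical spin glasses}
The maximum of an isotropic Gaussian process on a high-dimensional sphere is given by a variational formula, due at zero temperature to Chen and Sen \cite{CS} and to Jagannath and Tobasco \cite{JT}. We use it as a black box. The connection between such processes and empirical risks with large $N/d$ also appears in the work of Montanari and Zhou \cite{MZ}.

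\subsection{Contributions}

Our main theorem replaces the upper bounds on the Hausdorff distance by an asymptotic equality. It involves the constant
\[
\Theta:=\int_0^1\frac{\dd q}{(1-q^2)^{1/4}}=\frac{2\sqrt\pi\,\Gamma(3/4)}{\Gamma(1/4)}=1.1981\ldots,
\]
which is smaller than Gordon's constant $\sqrt{\pi/2}=1.2533\ldots$

\begin{theoremA}
For every $\delta>0$ there is $K$ such that, for $d\geq K$, $N\geq Kd$ and $t\geq0$, the inequality
\[
\abs{\dH\Big(\frac1{m_d}L_N^d,\Ball\Big)-\Theta\sqrt{\frac dN}}\leq\delta\sqrt{\frac dN}+t
\]
holds with probability at least $1-4\exp(-Nt^2/4)$.
\end{theoremA}

The second theorem shows that the rate $\sqrt{d/N}$ cannot be improved by placing the points more carefully, even with unequal weights.

\begin{theoremB}
For every integer $r\geq1$ there is $c_r>0$ with the following property. If $d^{-r}\leq\eta\leq1/2$ and $Z=\sum_{i=1}^N[-z_i,z_i]\subseteq\Rsp^d$ satisfies $\dH(Z,\Ball)\leq\eta$, then $N\geq c_r\,d/\eta^2$.
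\end{theoremB}

This matches the upper bounds of \cite{Gor,RR} with no logarithmic loss. To our knowledge, it was not known for the ball even up to logarithmic factors. The constant has to depend on $r$, because of the upper bounds in fixed dimension. We do not determine this dependence, and we do not treat the regime of bounded $N/d$ in Theorem~\ref{th:main}.

In Section~\ref{sec:dtm} we return to the $k$-distance. We show that $19d/\sqrt\eta$ points already force a complexity of $(c/\eta)^{(d-1)/2}$, and that this number of points has the optimal order.

\section{Traces at infinity and halving polyhedra}

\paragraph{Background: support function}
For a compact convex set $K$ and $x\in\Rsp^d$, let $\hh(K,x)=\max_{y\in K}x\cdot y$. We have $\dH(K,K')=\max_{u\in\Sph}\abs{\hh(K,u)-\hh(K',u)}$; see \cite{Sch}.

\paragraph{Background: Gaussian variables}
The letter $G$ denotes a standard Gaussian vector in $\Rsp^d$, and $\gamma$ a standard Gaussian variable. From $m_d\,\Exp\abs G=\sqrt{2/\pi}$ and the Cauchy--Schwarz inequality we get
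\begin{equation}\label{eq:md}
\sqrt{2/(\pi d)}\leq m_d\leq1/\sqrt d .
\end{equation}
We will use hypercontractivity \cite[Chapter 5]{Jan}: a polynomial $F$ of degree $n$ in jointly Gaussian variables satisfies
\begin{equation}\label{eq:hyper}
\Exp F^{2j}\leq C_{n,j}\,(\Exp F^2)^j .
\end{equation}

\subsection{Trace at infinity of the halving distance}

The mean of $u\cdot p$ over $N$ points of $S$ is largest when one takes the better point in each pair $\pm p_i$. Hence the halving polyhedron is $L=\frac1N\sum_i[-p_i,p_i]$, and
\begin{equation}\label{eq:support}
\hh(L,x)=\frac1N\sum_{i=1}^N\abs{p_i\cdot x},\qquad
\dd_{S,N}(x)^2=\abs x^2+1-2\hh(L,x).
\end{equation}
In particular, $\dd_{S,N}$ is distance-like, with the vertices $q$ of $L$ as sites and weights $1-\abs q^2$.

\begin{lemma}[{\cite[Lemma 2.1]{Mer}}]\label{lem:trace}
If $\nr{\varphi_Q^w-\dd_{S,N}}_\infty\leq\eps$, then $\dH(\conv Q,L)\leq\eps$.
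\end{lemma}

\begin{proof}
For a unit vector $u$ and $t\to\infty$, we have $\varphi_Q^w(tu)=t-\hh(\conv Q,u)+O(1/t)$ and $\dd_{S,N}(tu)=t-\hh(L,u)+O(1/t)$.
\end{proof}

\section{Approximating the sphere by halving polyhedra}

\begin{theorem}\label{th:main}
For every $\delta>0$ there is $K$ such that, for $d\geq K$, $N\geq Kd$ and $t\geq0$, the inequality
\[
\abs{\dH\Big(\frac1{m_d}L_N^d,\Ball\Big)-\Theta\sqrt{\frac dN}}\leq\delta\sqrt{\frac dN}+t
\]
holds with probability at least $1-4\exp(-Nt^2/4)$.
\end{theorem}

The proof is in Section~\ref{sec:proof}. It gives the same estimate separately for the excess of the circumradius and for the defect of the inradius. As a consequence, roundness has a sharp threshold at $N=\Theta^2d/\eta^2$, where $\Theta^2=1.4355\ldots$

\begin{corollary}\label{cor:threshold}
Fix a positive $\alpha\neq\Theta^2$ and let $N=\lceil\alpha d/\eta^2\rceil$. There is $c>0$ such that, for $d$ large enough and $\eta$ small enough, the event $\dH(L_N^d/m_d,\Ball)\leq\eta$ has probability at least $1-4e^{-cd}$ if $\alpha>\Theta^2$, and at most $4e^{-cd}$ if $\alpha<\Theta^2$.
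\end{corollary}

\begin{proof}
Apply Theorem~\ref{th:main} with $\delta=\abs{\sqrt\alpha-\Theta}/3$ and $t=\delta\sqrt{d/N}$, and note that $\eta\sqrt{N/d}\to\sqrt\alpha$ as $\eta\to0$.
\end{proof}

By \eqref{eq:support}, every rescaled halving polyhedron of a symmetric set is a zonotope. The next theorem therefore applies to all of them.

\begin{theorem}\label{th:lower}
For every integer $r\geq1$ there is $c_r>0$ with the following property. If $d^{-r}\leq\eta\leq1/2$ and $Z=\sum_{i=1}^N[-z_i,z_i]\subseteq\Rsp^d$ satisfies $\dH(Z,\Ball)\leq\eta$, then $N\geq c_r\,d/\eta^2$.
\end{theorem}

The proof is in Section~\ref{sec:lower}.

\begin{corollary}
For $d^{-r}\leq\eta\leq1/2$, the least $N$ such that $\ell_2^d$ embeds linearly in $\ell_1^N$ with distortion $1+\eta$ lies between $c_rd/\eta^2$ and $Cd/\eta^2$, where $C$ is absolute.
\end{corollary}

\begin{proof}
The upper bound is in \cite{Gor}. If $\abs x\leq\sum_i\abs{z_i\cdot x}\leq(1+\eta)\abs x$ for all $x$, then $\sum_i[-z_i,z_i]$ is within distance $\eta$ of $\Ball$, and Theorem~\ref{th:lower} applies.
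\end{proof}

\section{Application: approximation of the distance to a measure}\label{sec:dtm}

Inserting Corollary~\ref{cor:threshold} in the argument of \cite{Mer} lowers the number of points in the complexity bound to $1.44\,d/\eta^2$, for large $d$ and small $\eta$. By Theorem~\ref{th:lower}, an argument based on $\eta$-closeness to the ball cannot go below this order when $\eta\geq d^{-r}$. One can go much lower, at the price of a worse constant than in \cite{Mer}, by using only that $L_N^d$ is curved at the relevant scale.

\begin{theorem}\label{th:approx}
Let $d\geq2$, $0<\eta\leq1/196$ and $N\geq19d/\sqrt\eta$, and let the points $p_i$ be independent and uniform. With probability at least $1-e^{-d}$,
\[
\mathcal N(\dd_{S,N},m_d\eta)\geq(196\,\eta)^{-\frac{d-1}2}.
\]
\end{theorem}

The polyhedron $L_N^d$ has one vertex for each cell of the arrangement of the hyperplanes $p_i^\perp$, hence at most $2\sum_{j<d}\binom{N-1}j$ vertices. Taking $\eta=(19d/N)^2$, we obtain bounds that match up to a factor $C^d$. They show that the order $d/\sqrt\eta$ in Theorem~\ref{th:approx} cannot be lowered.

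\begin{corollary}
For $d\geq2$ and $N\geq266d$, with probability at least $1-e^{-d}$,
\[
\Big(\frac N{266d}\Big)^{d-1}\leq\mathcal N\Big(\dd_{S,N},m_d\Big(\frac{19d}N\Big)^2\Big)\leq\mathcal N(\dd_{S,N},0)\leq2\Big(\frac{eN}{d-1}\Big)^{d-1}.
\]
\end{corollary}

\begin{proof}[Proof of Theorem~\ref{th:approx}]
Write $L=L_N^d$, and for unit vectors $u,v$ let
\begin{align*}
\Delta(u,v)&=\hh(L,u)+\hh(L,v)-\hh(L,u+v)\\
&=\frac1N\sum_i2\min(\abs{p_i\cdot u},\abs{p_i\cdot v})\,\one_{(p_i\cdot u)(p_i\cdot v)<0}.
\end{align*}
Suppose that $\varphi_Q^w$ is within $m_d\eta$ of $\dd_{S,N}$, and choose for each $u$ a site $q(u)$ maximizing $q\cdot u$. If $q(u)=q(v)=q$, Lemma~\ref{lem:trace} gives
\[
\hh(L,u)+\hh(L,v)\leq q\cdot(u+v)+2m_d\eta\leq\hh(L,u+v)+4m_d\eta .
\]
It is therefore enough to find many directions with $\Delta>4m_d\eta$ for every pair.

Fix $u\neq v$, let $\alpha$ be their angle and $s=\abs{u-v}\leq\alpha$. Project $p_i$ on a plane containing $u$ and $v$. The direction of the projection is uniform and independent of its length. The length is at least $d^{-1/2}\geq m_d$ with probability $(1-1/d)^{(d-2)/2}\geq e^{-1/2}$. The directions for which the two signs differ form two arcs of length $\alpha$, and the middle halves of these arcs have total probability $\alpha/(2\pi)$. So, with probability at least $s/11$, the $i$-th term of the sum is at least $2m_d\sin(\alpha/4)\geq0.45\,m_ds$. By Chernoff's bound, this occurs for more than $Ns/22$ indices, except with probability $e^{-Ns/88}$. Hence
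\begin{equation}\label{eq:curv}
\Prob\big(\Delta(u,v)\leq m_ds^2/49\big)\leq e^{-Ns/88}.
\end{equation}

Let $\tau=14\sqrt\eta\leq1$, and let $U$ be a maximal $\tau$-separated subset of $\Sph$. A cap of Euclidean radius $\tau$ has measure at most $\tau^{d-1}/2$, so $\abs U\geq2\tau^{1-d}$. Call $u\in U$ \emph{bad} if $\Delta(u,v)\leq4m_d\eta=m_d\tau^2/49$ for some other $v\in U$. By comparing volumes, at most $(2j+3)^d\leq5^{jd}$ points of $U$ have their distance to $u$ in $[j\tau,(j+1)\tau)$. Since $N\tau/88\geq3d$, inequality \eqref{eq:curv} gives
\[
\Prob(u\text{ is bad})\leq\sum_{j\geq1}(5e^{-3})^{jd}\leq\frac1{4^d-1}\leq\frac{e^{-d}}2 .
\]
By Markov's inequality, with probability at least $1-e^{-d}$ at least half of the points of $U$ are not bad. These points receive distinct sites, so $\abs Q\geq\tau^{1-d}$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

In this section $C$ denotes absolute constants, and maxima are over $\Sph$ unless stated otherwise. Fix a sign $\sigma=\pm1$ and set
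\[
D_\sigma=\max_u\,\sigma\Big(\frac{\hh(L_N^d,u)}{m_d}-1\Big),
\]
so that $\dH(L_N^d/m_d,\Ball)=\max(D_+,D_-)$. We compute $\Exp D_\sigma$ by passing first to Gaussian generators and then to a Gaussian process.

Let $g_1,\dots,g_N$ be independent copies of $G$, and define
\[
f(t)=\sigma\big(\sqrt{\pi/2}\,\abs t-1\big),\qquad Y(u)=\frac1{\sqrt N}\sum_{i=1}^Nf(g_i\cdot u).
\]
The process $Y$ is centered. By the classical formula for $\Exp\abs{G\cdot u}\abs{G\cdot v}$, its covariance is $\xi(u\cdot v)$, where
\[
\xi(q)=\sqrt{1-q^2}+q\arcsin q-1,\qquad\xi'(q)=\arcsin q,\qquad\xi''(q)=\frac1{\sqrt{1-q^2}}.
\]
Thus $\xi$ is a power series in $q^2$ with non-negative coefficients, $\xi(0)=0$ and $\xi'(1)=\pi/2$. Let $X$ be the centered Gaussian process on $\Sph$ with the same covariance.

\begin{lemma}\label{lem:gauss}
We have $\big|\sqrt N\,\Exp D_\sigma-\Exp\max Y\big|\leq6$.
\end{lemma}

\begin{proof}
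Realize $p_i$ as $g_i/\abs{g_i}$, and put $\rho_i=\abs{g_i}/\Exp\abs G-1$. These variables are centered and independent of the $p_i$. Since $\abs G$ has variance at most one, $\Exp\rho_i^2\leq(\Exp\abs G)^{-2}=\frac\pi2m_d^2$. Moreover,
\[
Y(u)-\sigma\sqrt N\Big(\frac{\hh(L_N^d,u)}{m_d}-1\Big)=\frac\sigma{m_d\sqrt N}\sum_i\rho_i\abs{p_i\cdot u}.
\]
Let $\eps_i$ be independent random signs. Symmetrization and the contraction principle \cite[Lemma 6.3 and Theorem 4.12]{LT} give
\[
\Exp\max_u\Big|\sum_i\rho_i\abs{p_i\cdot u}\Big|\leq4\,\Exp\Big|\sum_i\eps_i\abs{\rho_i}p_i\Big|\leq4m_d\sqrt{\pi N/2}.\qedhere
\]
\end{proof}

The next step is Lindeberg's replacement method applied to a smoothed maximum, as in \cite{Cha,CCK}.

\begin{lemma}\label{lem:lindeberg}
Let $0<\eps<1$ and $\ell=d\log(3/\eps)$. If $\ell\leq N$, then
\[
\abs{\Exp\max Y-\Exp\max X}\leq C\sqrt\ell\,\big(\eps+(\ell/N)^{1/6}\big).
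\]
\end{lemma}

\begin{proof}
Let $U$ be an $\eps$-net of $\Sph$ with $\log\abs U\leq\ell$. The variable $f(G\cdot u)-f(G\cdot v)$ is centered and bounded in absolute value by $\sqrt{\pi/2}\,\abs{G\cdot(u-v)}$. So $Y$ and $X$ both have sub-Gaussian increments with constant $C\abs{u-v}$. By Dudley's entropy bound \cite[Chapter 11]{LT}, restricting either process to $U$ changes its expected maximum by at most
\[
C\int_0^\eps\sqrt{d\log(3/s)}\,\dd s\leq C\eps\sqrt\ell .
\]

For $0<\beta\leq\sqrt N$ and $x\in\Rsp^U$, let $F(x)=\beta^{-1}\log\sum_{u\in U}e^{\beta x_u}$. Then $0\leq F(x)-\max_ux_u\leq\ell/\beta$. Given $y\in\Rsp^U$, denote by $\langle\cdot\rangle_t$ the average over $U$ with weights proportional to $e^{\beta(x_u+ty_u)}$. For $0\leq t\leq N^{-1/2}$ we have $\beta t\leq1$, and Jensen's inequality gives
\begin{align*}
\Big|\frac{\dd^3}{\dd t^3}F(x+ty)\Big|&=\beta^2\abs{\langle(y-\langle y\rangle_t)^3\rangle_t}
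\leq8\beta^2\,\frac{\langle\abs y^3e^{\beta ty}\rangle_0}{\langle e^{\beta ty}\rangle_0}\\
&\leq8\beta^2\,\langle\abs y^3e^{\abs y}\rangle_0\,\langle e^{\abs y}\rangle_0 ,
\end{align*}
where functions of $y$ are taken coordinatewise. Let $y$ be either $(f(G\cdot u))_{u\in U}$ or $(X(u))_{u\in U}$, independent of $x$. The weights in $\langle\cdot\rangle_0$ do not depend on $y$, and the coordinates of $y$ are uniformly sub-Gaussian. So the last expression has expectation at most $C\beta^2$.

The two choices of $y$ have the same mean and covariance. By Taylor's formula, replacing one of the $N$ summands of $Y$ by an independent copy of $X/\sqrt N$ therefore changes $\Exp F$ by at most $C\beta^2N^{-3/2}$. After $N$ replacements we get
\[
\Big|\Exp\max_UY-\Exp\max_UX\Big|\leq\ell/\beta+C\beta^2/\sqrt N .
\]
Take $\beta=\ell^{1/3}N^{1/6}$, which is at most $\sqrt N$.
\end{proof}

We now quote the formula of Chen and Sen \cite[Theorem 1]{CS}, without external field. Let $\zeta(q)=\sum_{j\geq2}a_jq^j$ be a non-zero polynomial with $a_j\geq0$, and let $X_\zeta$ be the centered Gaussian process on $\Sph$ with covariance $\zeta(u\cdot v)$. Then
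\begin{equation}\label{eq:CS}
\lim_{d\to\infty}\frac{\Exp\max X_\zeta}{\sqrt d}=\min_w\frac12\int_0^1\Big(\zeta''(q)w(q)+\frac1{w(q)}\Big)\dd q .
\end{equation}
The minimum is over the functions $w(q)=w_0-\int_0^q\alpha$, where $\alpha$ is non-negative, non-decreasing and right-continuous on $[0,1)$, and $w_0>\int_0^1\alpha$. The choice of $w$ below is modeled on their solution in the case where $(\zeta'')^{-1/2}$ is concave.

\begin{lemma}\label{lem:ground}
We have $\Exp\max X/\sqrt d\to\Theta$ as $d\to\infty$.
\end{lemma}

\begin{proof}
Let $\xi_n$ be the Taylor polynomial of $\xi$ of degree $2n$, and let $\Theta_n$ be the limit \eqref{eq:CS} for $\zeta=\xi_n$. The inequality between arithmetic and geometric means gives $\Theta_n\geq\int_0^1\sqrt{\xi_n''}$, which increases to $\Theta$. Conversely, for $\tau>0$ the function $w(q)=(1-q^2)^{1/4}+\tau$ is positive, decreasing and concave, hence admissible. As $\xi_n''\leq\xi''$,
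\[
\Theta_n\leq\frac12\int_0^1\Big(\xi''w+\frac1w\Big)\leq\Theta+\frac{\pi\tau}4 .
\]
Therefore $\Theta_n\to\Theta$.

Write $X=X_{\xi_n}+X'$, where $X'$ is an independent centered Gaussian process with covariance $(\xi-\xi_n)(u\cdot v)$. Put $e_n=\xi'(1)-\xi_n'(1)$, which tends to zero. Convexity of $\xi-\xi_n$ gives $\Exp(X'(u)-X'(v))^2\leq e_n\abs{u-v}^2$. The Sudakov--Fernique inequality then gives $\Exp\max X'\leq\sqrt{e_n}\,\Exp\abs G\leq\sqrt{e_nd}$. Since $X'$ is symmetric, $\abs{\Exp\max X-\Exp\max X_{\xi_n}}\leq\sqrt{e_nd}$. Let $d\to\infty$, and then $n\to\infty$.
\end{proof}

\paragraph{Proof of Theorem~\ref{th:main}}
Choose $\eps$ in Lemma~\ref{lem:lindeberg} so that $C\eps\sqrt{\log(3/\eps)}\leq\delta/2$. By the three lemmas, there is $K\geq10$ such that, for $d\geq K$, $N\geq Kd$ and both signs,
\[
\abs{\Exp D_\sigma-\Theta\sqrt{d/N}}\leq\delta\sqrt{d/N}.
\]
By \eqref{eq:support}, $D_\sigma$ is a $(m_d\sqrt N)^{-1}$-Lipschitz function on the Riemannian product $(\Sph)^N$, whose Ricci curvature is $d-2$. Concentration of measure \cite[Chapter 2]{Led} and \eqref{eq:md} give
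\[
\Prob(\abs{D_\sigma-\Exp D_\sigma}>t)\leq2\exp\Big(-\frac{(d-2)m_d^2Nt^2}2\Big)\leq2\exp\Big(-\frac{Nt^2}4\Big).
\]
A union bound over the two signs completes the proof.\qed

\section{Extension to arbitrary point sets}\label{sec:lower}

This section proves Theorem~\ref{th:lower}. As in \cite{BLM}, the obstruction is that a measure with few atoms differs from $\lambda$ in high degree. We detect this by a rank argument in a tensor power, in the spirit of Welch's bound \cite{Wel}. To gain the factor $d$, we average the error over a Gaussian measure with mean $x$ and differentiate with respect to its covariance, in a direction $H$ that depends on $x$. This is reminiscent of the Hessian steps of Subag \cite{Sub}.

From now on, $C$ and $c$ denote positive constants depending only on $r$. Matrices and operators carry the Hilbert--Schmidt norm $\nr\cdot$ and its inner product. Since $Z$ has non-empty interior, $N\geq d$. So we may assume that $\eta$ is smaller than a constant depending on $r$, and then $d\geq\eta^{-1/r}$ is large. We may also assume that no $z_i$ is zero and that
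\begin{equation}\label{eq:Nsmall}
N\leq d/\eta^2\leq d^{2r+1}.
\end{equation}

Set $p_i=z_i/\abs{z_i}$, $\mu=\sum_im_d\abs{z_i}\delta_{p_i}$ and $\nu=\mu-\lambda$. The hypothesis $\dH(Z,\Ball)\leq\eta$ reads
\begin{equation}\label{eq:hyp}
\Big|\int\abs{p\cdot x}\dd\nu(p)\Big|\leq\eta m_d\abs x\leq\frac{\eta\abs x}{\sqrt d}\qquad(x\in\Rsp^d).
\end{equation}
Averaging the first inequality over $x\in\Sph$ gives $\abs{\mu(\Sph)-1}\leq\eta$.

Let $\Phi(a,v)=\Exp\abs{a+\sqrt v\,\gamma}$. Then $\Phi(0,v)=\sqrt{2v/\pi}$ and $\partial_v\Phi(a,v)=(2\pi v)^{-1/2}e^{-a^2/2v}$. In particular, each derivative $\partial_v^j\Phi$ with $j\geq1$ is bounded on $\Rsp\times[1,\infty)$. For a symmetric matrix $H$ and $p\in\Sph$, write
\[
\widehat H(p)=p^THp-\frac{\tr H}d .
\]
Let $A$ be positive semidefinite with $\nr A\leq\sqrt d$. Then $\tr A\leq d$, so $\widehat A\geq-1$. For $0\leq s\leq1$, the matrix $\Sigma=2I+s\big(A-\frac{\tr A}dI\big)$ is positive definite and has trace $2d$. Applying \eqref{eq:hyp} at $x+\Sigma^{1/2}G$ and taking expectations, we obtain
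\begin{equation}\label{eq:test}
\Big|\int\Phi\big(p\cdot x,\,2+s\widehat A(p)\big)\dd\nu(p)\Big|\leq\eta\sqrt{2+\abs x^2/d}.
\end{equation}

\subsection{Consequences of roundness}

The first lemma says that quadratic forms concentrate under $\mu$. Let $\omega(t)=\min(t^{2r},\abs t^{1/2})$.

\begin{lemma}\label{lem:conc}
If $H$ is symmetric and $\nr H\leq\sqrt d$, then $\int\omega(\widehat H)\,\dd(\mu+\lambda)\leq C\eta$.
\end{lemma}

\begin{proof}
Let $H_0=H-\frac{\tr H}dI$. The variable $G^TH_0G$ has second moment $2\nr{H_0}^2\leq2d$. Polar coordinates and \eqref{eq:hyper} give
\begin{equation}\label{eq:ref}
\int\widehat H^{2r}\dd\lambda=\frac{\Exp(G^TH_0G)^{2r}}{\Exp\abs G^{4r}}\leq\frac{Cd^r}{d^{2r}}\leq C\eta .
\end{equation}
This settles the case of $\lambda$. For $\mu$, we may assume that $H$ is positive semidefinite, by splitting it into positive and negative parts and using $\omega(s-t)\leq4^r(\omega(s)+\omega(t))$. For $t\geq-1$, define
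\[
\Psi(t)=-\sum_{j=0}^{2r}(-1)^j\binom{2r}j\sqrt{2+\frac{jt}{2r}} .
\]
The derivative of order $2r$ of $\sqrt v$ is a negative multiple of $v^{1/2-2r}$. The integral formula for finite differences thus gives, with a constant $a_r>0$,
\[
\Psi(t)=a_r\,t^{2r}\int_{[0,1]^{2r}}\Big(2+t\,\frac{s_1+\dots+s_{2r}}{2r}\Big)^{\frac12-2r}\dd s .
\]
The quantity in parentheses lies in $[1,2+\abs t]$, so $c\,\omega(t)\leq\Psi(t)\leq Ct^{2r}$. By \eqref{eq:test} with $x=0$, we have $\big|\int\Psi(\widehat H)\dd\nu\big|\leq C\eta$. Together with \eqref{eq:ref}, this yields
\[
c\int\omega(\widehat H)\dd\mu\leq\int\Psi(\widehat H)\dd\lambda+C\eta\leq C\eta.\qedhere
\]
\end{proof}

This lemma allows us to differentiate \eqref{eq:test} at $s=0$ while losing only a constant factor. Let $\mathcal M_0$ be the space of traceless symmetric matrices, and let $\chi(a)=\partial_v\Phi(a,2)$, the centered Gaussian density of variance $2$.

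\begin{lemma}\label{lem:deriv}
Let $x\in\Rsp^d$, $H\in\mathcal M_0$, and let $\Lambda>0$ satisfy $\nr H\leq\Lambda\sqrt d$. Then
\[
\Big|\int\chi(p\cdot x)\widehat H(p)\,\dd\nu(p)\Big|\leq C\eta\Lambda\Big(1+\frac{\abs x}{\sqrt d}\Big)+\int_{\{|\widehat H|>\Lambda\}}|\widehat H|\,\dd(\mu+\lambda).
\]
\end{lemma}

\begin{proof}
By homogeneity, take $\Lambda=1$. Choose $\beta_0,\dots,\beta_{2r}$ such that $\sum_j\beta_jP(j/2r)=P'(0)$ for all polynomials $P$ of degree at most $2r$. For $t\geq-1$, put
\[
E(a,t)=\sum_{j=0}^{2r}\beta_j\,\Phi\Big(a,2+\frac{jt}{2r}\Big).
\]
Taylor's formula for $s\mapsto\Phi(a,2+st)$ gives $\abs{E(a,t)-t\chi(a)}\leq Ct^{2r}$ when $\abs t\leq1$. Also $\abs{E(a,t)}\leq C\abs t^{1/2}$ for all $t\geq-1$, because $\sum_j\beta_j=0$ and $\abs{\Phi(a,v)-\Phi(a,v')}\leq\abs{v-v'}^{1/2}$.

We claim that for $t_+,t_-\geq-1$ and $b=t_+-t_-$,
\begin{equation}\label{eq:pointwise}
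\abs{b\chi(a)-E(a,t_+)+E(a,t_-)}\leq C\omega(t_+)+C\omega(t_-)+\abs b\one_{\abs b>1}.
\end{equation}
If $t=\max(t_+,t_-)$ is at most $1$, this follows from the Taylor estimate. Otherwise, the left-hand side is at most $\abs b+C\sqrt t$, while $\omega(t)=\sqrt t\geq1$, and the claim follows again.

Split $H=H_+-H_-$ into positive and negative parts. Apply \eqref{eq:pointwise} with $a=p\cdot x$ and $t_\pm=\widehat{H_\pm}(p)$, so that $b=\widehat H(p)$, and integrate. By \eqref{eq:test}, the two terms $E$ have $\nu$-integral at most $C\eta(1+\abs x/\sqrt d)$ in absolute value. The two terms $\omega$ are bounded by Lemma~\ref{lem:conc}.
\end{proof}

To control the last integral in Lemma~\ref{lem:deriv}, we will discard a subspace of matrices. The next lemma shows that this affects little of the mass of $\mu$. Set $\theta=\eta^{1/(4r)}$.

\begin{lemma}\label{lem:subspace}
Let $V\subseteq\mathcal M_0$ be a subspace with $\dim V\leq d/\theta^2$, and let $R_V$ be the orthogonal projection on $V$. Then the set $\Omega=\{p\in\Sph:\nr{R_V(pp^T)}\geq1/2\}$ satisfies $\mu(\Omega)\leq C\sqrt\eta$.
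\end{lemma}

\begin{proof}
Let $H$ be $\theta/2$ times a standard Gaussian vector of $V$. Then $\Exp\nr H^2\leq d/4$, so $\nr H\leq\sqrt d$ with probability at least $3/4$. For $p\in\Omega$, the variable $\widehat H(p)=\ip H{pp^T}$ is a centered Gaussian with standard deviation at least $\theta/4$. Hence $|\widehat H(p)|\geq\theta/8$ with probability at least $0.6$, and the two events occur together with probability at least $1/3$. By Lemma~\ref{lem:conc},
\[
\frac13\Big(\frac\theta8\Big)^{2r}\mu(\Omega)\leq\Exp\Big[\one_{\nr H\leq\sqrt d}\int\omega(\widehat H)\dd\mu\Big]\leq C\eta .
\]
It remains to note that $\theta^{2r}=\sqrt\eta$.
\end{proof}

\subsection{Using the number of generators}

Let $m=2r+2$. We identify $(\Rsp^d)^{\otimes m}$ with $\mathcal M\otimes\mathcal E$, where $\mathcal M$ is the space of $d\times d$ matrices and $\mathcal E=(\Rsp^d)^{\otimes(m-2)}$. Sums over $e$ run over an orthonormal basis of $\mathcal E$.

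\begin{lemma}\label{lem:operator}
There is a symmetric operator $T$ on $(\Rsp^d)^{\otimes m}$ such that:
\begin{itemize}
\item[(i)] $\nr T^2\leq N$, and $T$ vanishes on $\mathcal M_0^\perp\otimes\mathcal E$;
\item[(ii)] $\sum_e\abs{T(B\otimes e)}^2\leq\frac{N\theta^2}d\nr B^2$ for every $B\in\mathcal M$;
\item[(iii)] $\int\ip{Tp^{\otimes m}}{p^{\otimes m}}\,\dd\nu(p)\geq1/5$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\Pi$ be the orthogonal projection on the span of $p_1^{\otimes m},\dots,p_N^{\otimes m}$, so that $\nr\Pi^2\leq N$. The quadratic form $B\mapsto\sum_e\abs{\Pi(B\otimes e)}^2$ on $\mathcal M_0$ has trace at most $N$. Let $V$ be spanned by its eigenvectors with eigenvalue larger than $N\theta^2/d$. Then $\dim V\leq d/\theta^2$. Let $R$ be the orthogonal projection of $\mathcal M$ on the orthogonal complement of $V$ in $\mathcal M_0$, and set
\[
T=(R\otimes I)\,\Pi\,(R\otimes I).
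\]
Property (i) is clear, and (ii) follows from $\abs{T(B\otimes e)}\leq\abs{\Pi(RB\otimes e)}$.

For (iii), note that $p_i^{\otimes m}$ is a unit vector in the range of $\Pi$. Therefore
\[
\ip{Tp_i^{\otimes m}}{p_i^{\otimes m}}=\abs{\Pi(R\otimes I)p_i^{\otimes m}}^2\geq\ip{(R\otimes I)p_i^{\otimes m}}{p_i^{\otimes m}}^2=\nr{R(p_ip_i^T)}^4 .
\]
If $p$ is outside the set $\Omega$ of Lemma~\ref{lem:subspace} and $d\geq4$, then
\[
\nr{R(pp^T)}^2=1-\frac1d-\nr{R_V(pp^T)}^2\geq\frac12 .
\]
So the integral in (iii), taken against $\mu$, is at least $\frac14(1-\eta-C\sqrt\eta)$. Against $\lambda$, the Cauchy--Schwarz inequality bounds it by
\[
\nr T\Big(\iint(p\cdot p')^{2m}\dd\lambda(p)\dd\lambda(p')\Big)^{1/2}\leq\Big(\frac{N\,(2m-1)!!}{d^m}\Big)^{1/2}\leq\frac C{\sqrt d},
\]
where we used \eqref{eq:Nsmall}. Since $\eta$ is small and $d$ is large, (iii) follows.
\end{proof}

\paragraph{Proof of Theorem~\ref{th:lower}}
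Let $n=2m-2$, let $G_1,\dots,G_n$ be independent copies of $G$, and put $x=G_1+\dots+G_n$. Define a random matrix $H$ by requiring that, for all $B\in\mathcal M$,
\[
\ip HB=\sqrt{\frac dN}\;\big\langle T(B\otimes G_1\otimes\dots\otimes G_{m-2}),\;G_{m-1}\otimes\dots\otimes G_n\big\rangle .
\]
Then $\Exp\ip HB^2=\frac dN\sum_e\abs{T(B\otimes e)}^2$. By (i), $H\in\mathcal M_0$ and $\Exp\nr H^2\leq d$. By (ii), $\Exp\widehat H(p)^2\leq\theta^2$ for every $p\in\Sph$. We estimate
\[
J=\Exp\int\chi(p\cdot x)\widehat H(p)\,\dd\nu(p)
\]
from above and from below.

As $\widehat H(p)$ is a polynomial of degree $n$ in Gaussian variables, \eqref{eq:hyper} gives
\[
\Exp\big[|\widehat H(p)|\one_{|\widehat H(p)|>1}\big]\leq\Exp\widehat H(p)^{4r}\leq C\theta^{4r}=C\eta .
\]
Apply Lemma~\ref{lem:deriv} with $\Lambda=1+\nr H/\sqrt d$ and take expectations. Since $\Exp\Lambda^2\leq4$, $\Exp\abs x^2=nd$, and $\mu+\lambda$ has mass at most $3$, we obtain
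\begin{equation}\label{eq:upper}
\abs J\leq C\eta .
\end{equation}

For the lower bound, fix $p\in\Sph$ and let $\gamma_l=p\cdot G_l$, so that $p\cdot x=\gamma_1+\dots+\gamma_n$. The variable $\widehat H(p)$ is linear in each $G_l$, and $\Exp[G_l\mid\gamma_l]=\gamma_lp$. Hence
\[
\Exp\big[\widehat H(p)\mid\gamma_1,\dots,\gamma_n\big]=\sqrt{d/N}\;\gamma_1\cdots\gamma_n\,\ip{Tp^{\otimes m}}{p^{\otimes m}} .
\]
Gaussian integration by parts in each variable shows that
\[
\kappa:=\Exp\big[\gamma_1\cdots\gamma_n\,\chi(\gamma_1+\dots+\gamma_n)\big]=\Exp\,\chi^{(n)}(\sqrt n\,\gamma).
\]
This is the $n$-th derivative at the origin of the centered Gaussian density of variance $n+2$. It depends only on $r$, and it is non-zero because $n$ is even. By (iii),
\[
\abs J=\abs\kappa\sqrt{\frac dN}\int\ip{Tp^{\otimes m}}{p^{\otimes m}}\,\dd\nu(p)\geq\frac{\abs\kappa}5\sqrt{\frac dN}.
\]
Comparing with \eqref{eq:upper} gives $\sqrt{d/N}\leq C\eta$, which is the claim.\qed

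\end{document}
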